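# Stanley trees and the structure of Kerov polynomials for Jack characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jack character on a cycle of length $k$ is a polynomial in the free cumulants and in the parameters $\alpha$ and $\beta=1-\alpha$. Lassalle conjectured in 2009 that the coefficients of $\alpha^i\beta^j$ are given, for all $k$ at once, by a single symmetric function of degree $4i+2j-2$. This was known for $j=0$ and for $2i+j\le 2$. We prove the conjecture in general. We also show that the top-degree part of each of these symmetric functions has non-negative coefficients in the monomial basis.

## 1. Introduction

### 1.1. Jack characters and Kerov polynomials

For a Young diagram $\lambda$ with $n$ boxes, write the Jack polynomial in the power sums $P_1,P_2,\dots$ as $J_\lambda=\sum_\rho\theta_\rho(\lambda)P_\rho$, normalized by $\theta_{1^n}(\lambda)=1$. The *Jack characters* on cycles are
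$$\mathrm{Ch}_1(\lambda)=\alpha n,\qquad \mathrm{Ch}_k(\lambda)=\alpha k\,\theta_{(k,1^{n-k})}(\lambda)\quad(2\le k\le n),$$
and $\mathrm{Ch}_k(\lambda)=0$ for $k>n$. For $\alpha=1$ they are the normalized characters of the symmetric groups.

Draw $\lambda$ with boxes of width $\alpha$ and height $1$. The content of a point is its horizontal coordinate minus its vertical coordinate. Put $H(z)=\prod_a(z-a)/\prod_b(z-b)$, where $a$ runs over the contents of the concave corners and $b$ over those of the convex corners. The *Boolean cumulants* $B_m$ and the *free cumulants* $R_m$ are defined by expanding $H$ and its compositional inverse:
$$H(z)=z-\sum_{m\ge2}B_mz^{1-m},\qquad H^{\langle-1\rangle}(h)=h+\sum_{m\ge2}R_mh^{1-m}.$$
Each family consists of integer polynomials in the other.

The character $\mathrm{Ch}_k$ is a polynomial $K_k$ in the free cumulants, called the *Kerov polynomial* [Las09, DF16]. Give $R_m$ the weight $m$ and put $\beta=1-\alpha$. There is a unique decomposition
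$$K_k=\sum_{i,j\ge0}\alpha^i\beta^jK_k^{(i,j)}$$
in which $K_k^{(i,j)}$ does not involve $\alpha$ and is homogeneous of weight $k+1-d$. Here, and throughout the paper,
$$d=2i+j.$$

**Example 1.** We have $K_k^{(0,0)}=R_{k+1}$ and
$$\begin{aligned}K_2&=R_3+\beta R_2,\\ K_3&=R_4+3\beta R_3+(\alpha+2\beta^2)R_2,\\ K_4&=R_5+\beta(6R_4+R_2^2)+(5\alpha+11\beta^2)R_3+(7\alpha\beta+6\beta^3)R_2.\end{aligned}$$

### 1.2. Lassalle's conjecture

For a partition $\mu$ with $n_x$ parts equal to $x$ and no parts equal to $1$, let
$$\mathcal R_\mu=\prod_{x\ge2}\frac{\big((x-1)R_x\big)^{n_x}}{n_x!}.$$
Lassalle [Las09, Section 11] conjectured that for each $(i,j)\ne(0,0)$ there is an inhomogeneous symmetric function $f_{ij}$ of degree $2d-2$, independent of $k$, such that
$$K_k^{(i,j)}=k\sum_{|\mu|=k+1-d}\big(\ell(\mu)+d-2\big)!\;f_{ij}(\mu)\,\mathcal R_\mu.\tag{1.1}$$
His normalization differs from ours by powers of $\alpha$, which only changes the indexing.

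**Example 2.** In terms of the monomial symmetric functions $\mathsf m_\nu$,
$$f_{01}=\tfrac12,\qquad f_{10}=\tfrac1{24}(\mathsf m_2+2\mathsf m_{11}+2\mathsf m_1),\qquad f_{02}=\tfrac1{24}(3\mathsf m_2+4\mathsf m_{11}+2\mathsf m_1).$$

The case $j=0$ concerns the symmetric groups. It was conjectured in [Las08], following the work of Goulden and Rattan [GR07], and proved by Dołęga and Śniady [DŚ12]. The cases $d\le2$ were established by Lassalle [Las09] and by Dołęga and Féray [DF16]. We know of no earlier proof of (1.1) in any other case. The argument for $j=0$ rests on an explicit formula for the characters of the symmetric groups, which has no equally simple counterpart for general $\alpha$.

### 1.3. Stanley trees

Let $\mathbf p\times\mathbf q$ be the diagram with $p_a$ rows of length $q_a$, where $q_1\ge q_2\ge\cdots$. For $\alpha=1$ the free cumulant $R_{k+1}(\mathbf p\times\mathbf q)$ is a signed count of bicolored plane trees with $k$ edges [Rat08]. A black vertex receives a label $a$ and contributes $p_a$. A white vertex contributes $q_a$, where $a$ is the largest label of its neighbors.

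Thus $R_{k+1}(\mathbf p\times\mathbf q)$ is an integer polynomial, homogeneous of degree $k+1$. Each of its monomials contains some $p_a$ and some $q_{a'}$, and $q_a$ occurs only together with $p_a$. For general $\alpha$ one replaces $\mathbf q$ by $\alpha\mathbf q$.

The trees contributing to the monomial $p_1\cdots p_m\,q_1^{b_1}\cdots q_m^{b_m}$ are the *Stanley trees of type* $(b_1,\dots,b_m)$. Trokowska and Śniady [TŚ22] put them in bijection with minimal factorizations of a long cycle. It follows that their number does not depend on the type: if all $b_a\ge1$ and $b_1+\dots+b_m+m=k+1$, then
$$\big[p_1\cdots p_m\,q_1^{b_1}\cdots q_m^{b_m}\big]\,R_{k+1}(\mathbf p\times\mathbf q)=(-k)^{m-1}.\tag{1.2}$$
An algebraic derivation of (1.2) was given earlier in [DFŚ10].

We take from [TŚ22] the idea of studying a character through these $\mathbf p$-square-free coefficients, together with the count (1.2). The individual steps of the bijection are not needed.

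### 1.4. The main result: a proof of the conjecture

Our proof of (1.1) has two parts. In the first, we turn a theorem of Nazarov and Sklyanin [NS13] into a closed equation for the Jack characters and solve it by a Taylor expansion around an arbitrary point. This gives (1.1) without the factor $k$, and with a symmetric function of degree at most $2d-1$. In the second, we use (1.2) to carry a congruence for the coefficients of Jack polynomials over to Kerov polynomials. This yields the factor $k$.

The theorem of Nazarov and Sklyanin was applied to Kerov polynomials by Ben Dali and Dołęga [BD23], who proved that their coefficients are integers. Our equation is similar in spirit to the decomposition equation of Chapuy and Dołęga [CD22]. The passage from congruences modulo primes to divisibility of polynomials follows [DŚ12].

### 1.5. Outlook

Example 2 suggests that all coefficients of $f_{ij}$ in the monomial basis are non-negative, as was conjectured for the symmetric groups in [Las08]. We prove this for the terms of top degree. We do not prove it for the terms of lower degree.

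### 1.6. Overview of the paper

In Section 2 we state the main result and derive the equation, which is solved in Section 3. The factor $k$ is extracted in Section 4. Section 5 treats the terms of top degree, and Section 6 completes the proof.

## 2. The main result: universal symmetric functions for Jack characters

**Theorem 2.1.** *Let $(i,j)\neq(0,0)$ and $d=2i+j$. There is a symmetric function $f_{ij}$ with rational coefficients, of degree exactly $2d-2$, such that (1.1) holds for all $k\ge d+1$. Its homogeneous part of degree $2d-2$ has non-negative coefficients in the monomial basis.*

### 2.1. The Lax operator

Let $\mathcal P$ be the ring of formal power series in $t,P_1,P_2,\dots$, with $\deg t=1$ and $\deg P_m=m$. For $\varphi$ independent of $t$, put
$$L(t^m\varphi)=-\beta m\,t^m\varphi+\sum_{l=1}^mP_l\,t^{m-l}\varphi+\alpha\sum_{l\ge1}l\,t^{m+l}\frac{\partial\varphi}{\partial P_l}.$$
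The operator $L$ preserves the degree. Let $\pi_0$ be the substitution $t=0$, and let $\pi_+=1-\pi_0$.

**Theorem 2.2** ([NS13, Theorem 2]; see also [BD23, Section 3]). *For $\beta=1-\alpha$ and $m\ge1$,*
$$\pi_0(L\pi_+)^mL\,J_\lambda=B_{m+1}(\lambda)\,J_\lambda .$$

### 2.2. An equation for the characters

We identify an element of $\mathcal P$ with the operator of multiplication by it. For $Z\in t\mathcal P$, the operator $(Z+L)t$ raises the degree, so we may define
$$U=t\big(1+(Z+L)t\big)^{-1}.$$
This is the inverse of the map $t^{-1}+Z+L\colon t\mathcal P\to\mathcal P$, and it raises the degree.

**Proposition 2.3.** *Regard $\alpha,\beta,R_2,R_3,\dots$ as independent indeterminates. The equation*
$$Z=\sum_{m\ge1}B_{m+1}\,U^m1\tag{2.1}$$
*has a unique solution $Z\in t\mathcal P$. Its coefficients lie in $\mathbb Z[\alpha,\beta,R_2,R_3,\dots]$, and*
$$Z\big|_{P_1=P_2=\dots=0}=\sum_{k,i,j}\alpha^i\beta^jK_k^{(i,j)}t^k .$$

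*Proof.* Each homogeneous part of the right-hand side of (2.1) involves only parts of $Z$ of smaller degree. This gives existence, uniqueness and integrality, also after any specialization of the indeterminates.

Assign to $t,P_m,\alpha,\beta,B_m$ the weights $-1,\,1-m,\,2,\,1,\,m$. Then $L$ has weight $1$, and by induction so does $Z$. Hence the coefficient of $\alpha^i\beta^jt^k$ in $Z$ has weight $k+1-d$. It remains to identify these coefficients.

Fix $\lambda$ and let $\beta=1-\alpha$. Let $\tilde J=J_\lambda(1+P_1,P_2,\dots)$, which has constant term $1$, and put
$$Z_\lambda=\alpha\sum_{l\ge1}l\,t^l\,\frac{\partial\log\tilde J}{\partial P_l}.$$
At $P_1=P_2=\dots=0$ this series equals $\sum_k\mathrm{Ch}_k(\lambda)t^k$.

Shifting $P_1$ by $1$ and conjugating by $\tilde J$ turns $L$ into
$$\Lambda=t^{-1}\pi_++Z_\lambda+L.$$
We have $\Lambda1=Z_\lambda$, and Theorem 2.2 becomes $\pi_0(\Lambda\pi_+)^mZ_\lambda=B_{m+1}(\lambda)$ for $m\geq1$.

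Let $U$ be the operator associated with $Z_\lambda$. It inverts the restriction of $\Lambda$ to $t\mathcal P$, so every $\varphi\in\mathcal P$ satisfies $\varphi=\pi_0\varphi+U\Lambda\pi_+\varphi$. Iterating gives
$$\varphi=\sum_{m\ge0}U^m\pi_0(\Lambda\pi_+)^m\varphi .$$
For $\varphi=Z_\lambda$ this is (2.1). By uniqueness, $Z_\lambda$ is the specialization of $Z$. ∎

Modulo the ideal generated by $\alpha,\beta,P_1,P_2,\dots$ the operator $L$ vanishes, and (2.1) reads $H(t^{-1}+Z)=t^{-1}$. So the reduction of $Z$ modulo this ideal is $\sum_mR_mt^{m-1}$.

## 3. The local form of the equation

### 3.1. A chart

Let $\tau$ be a new variable, and put
$$\mathcal O=\mathbb Q[R_2,R_3,\dots]((\tau)),\qquad\mathcal Q=\mathcal O[[s,\alpha,\beta,y_0,y_1,\dots]].$$
In $\mathcal Q$ we use the degrees
$$\deg s=1,\qquad\deg\beta=2,\qquad\deg\alpha=4,\qquad\deg y_m=m+2.$$
For an auxiliary variable $\tilde s$, let $\operatorname{tr}$ be the map that replaces $\tilde s^{\,m}$ by $y_m$ for every $m\ge0$ and is linear over all other variables.

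Define a ring homomorphism $\Theta\colon\mathcal P\to\mathcal Q$ by
$$\Theta(t)=\tau e^s,\qquad\Theta(P_m)=\tau^m\operatorname{tr}e^{m\tilde s}.$$
It is well defined because a term of degree $m$ in $\mathcal P$ is sent to a multiple of $\tau^m$. Setting $s=y_0=y_1=\dots=0$ in $\Theta(\varphi)$ gives the value of $\varphi$ at $t=\tau$ and $P_1=P_2=\dots=0$.

Define an $\mathcal O$-linear operator on $\mathcal Q$ by
$$L_{\rm loc}\varphi=-\beta\,\frac{\partial\varphi}{\partial s}+\operatorname{tr}\frac{\varphi(s)-\varphi(\tilde s)}{e^{s-\tilde s}-1}+\alpha\sum_{m\ge1}m\,s^{m-1}\frac{\partial\varphi}{\partial y_m}.$$
Each of its three terms raises the degree by at least $1$.

**Lemma 3.1.** *We have $\Theta L=L_{\rm loc}\Theta$.*

*Proof.* The first terms clearly correspond. The second terms correspond because
$$\sum_{l=1}^me^{l\tilde s}e^{(m-l)s}=\frac{e^{ms}-e^{m\tilde s}}{e^{s-\tilde s}-1}.$$
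The third terms are derivations that kill $t$ and $\Theta(t)$, respectively. They send $P_m$ to $\alpha mt^m$ and $\Theta(P_m)$ to $\alpha m\tau^me^{ms}$. ∎

### 3.2. The Taylor expansion

Put
$$z_0=\tau^{-1}+\sum_{m\ge2}R_m\tau^{m-1},\qquad\zeta=\tau^{-1}e^{-s}+\Theta(Z)-z_0,\qquad\eta=\zeta+L_{\rm loc}.$$
Then $H(z_0)=\tau^{-1}$. By the remark following Proposition 2.3, $\zeta$ has no term of degree $0$. Hence the operator $\eta$ raises the degree.

**Lemma 3.2.** *We have*
$$\sum_{m\ge1}\frac{H^{(m)}(z_0)}{m!}\,\eta^m1=\frac{e^{-s}-1}{\tau}.\tag{3.1}$$

*Proof.* The operator $X=z_0+\eta$ is invertible on $\mathcal Q$, since $z_0$ is a unit of $\mathcal O$. Lemma 3.1 gives $X\Theta U=\Theta$, so $\Theta(U^l1)=X^{-l}1$. Also $\Theta(Z)=X1-\tau^{-1}e^{-s}$. Thus (2.1) becomes
$$X1-\sum_{l\ge1}B_{l+1}X^{-l}1=\tau^{-1}e^{-s}.$$
Expand each $X^{-l}$ in powers of $\eta$. Only finitely many powers contribute to a given monomial of $\mathcal Q$. For each power, the sum over $l$ converges in $\mathcal O$, because $z_0^{-1}=O(\tau)$. The left-hand side therefore equals $\sum_{m\ge0}H^{(m)}(z_0)\eta^m1/m!$. Now subtract $H(z_0)=\tau^{-1}$. ∎

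Let $D=\tau\,d/d\tau$, and put
$$r=\sum_{x\ge2}(x-1)R_x\tau^x,\qquad C=\frac1{1-r},\qquad w_l=C\,D^lr\quad(l\ge1).$$
The series $w_l$ are algebraically independent, and
$$DC=w_1C,\qquad Dw_l=w_{l+1}+w_1w_l .\tag{3.2}$$
The *weight* of a monomial $w_\nu=w_{\nu_1}w_{\nu_2}\cdots$ is $|\nu|$. The derivation $D$ raises it by $1$.

Differentiation with respect to $z_0$ is the operator $-\tau CD$. Therefore
$$H^{(m)}(z_0)=\tau^{m-1}C^mc_m,\qquad c_1=1,\qquad c_{m+1}=-(m-1+mw_1+D)\,c_m .\tag{3.3}$$
In particular, $c_m$ is a polynomial in $w_1,w_2,\dots$ of weight at most $m-1$.

**Proposition 3.3.** *For $(i,j)\ne(0,0)$ there is a polynomial $F_{ij}\in\mathbb Q[w_1,w_2,\dots]$ of weight at most $2d-1$, without constant term, such that*
$$\sum_kK_k^{(i,j)}\tau^k=(\tau C)^{d-1}F_{ij}.$$

*Proof.* Let $u=\tau C$. Let $\iota$ be the $\mathcal O$-linear automorphism of $\mathcal Q$ that fixes $s$ and multiplies $\alpha,\beta,y_m$ by $u^2,u,u$, respectively. Then $\iota L_{\rm loc}\iota^{-1}=uL_{\rm loc}$. Write $u\zeta=\iota(\Psi)$. By (3.3), equation (3.1) takes the form
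$$\Psi=e^{-s}-1-\sum_{m\ge2}\frac{c_m}{m!}\,(\Psi+L_{\rm loc})^m1 .\tag{3.4}$$

We claim that the part of $\Psi$ of degree $N$ has as its coefficients polynomials in the $w_l$ of weight at most $N-1$. A term of degree $N$ in the $m$-th summand of (3.4) comes from $m$ factors that raise the degree by $N_1,\dots,N_m\ge1$, with sum $N$. Since $m\geq2$, each $N_a$ is smaller than $N$. By induction the $a$-th factor has weight at most $N_a-1$. The total weight is at most $(m-1)+(N-m)=N-1$, which proves the claim.

Let $F_{ij}$ be the coefficient of the monomial $\alpha^i\beta^j$ in $\Psi$. This monomial has degree $2d$, so $F_{ij}$ has weight at most $2d-1$. The corresponding coefficient of $\zeta$ is $u^{d-1}F_{ij}$. By Proposition 2.3 it equals $\sum_kK_k^{(i,j)}\tau^k$. Finally, if all $R_x$ vanish then $Z=0$ and all $w_l=0$, so $F_{ij}$ has no constant term. ∎

**Example 3.** We have $\Psi=-s+\cdots$ and $c_2=-w_1$. So (3.4) gives $F_{01}=w_1/2$, that is, $\sum_kK_k^{(0,1)}\tau^k=\frac12D\log C$. This agrees with Example 1.

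### 3.3. From polynomials to symmetric functions

Let
$$\tilde{\mathsf m}_\nu(x_1,x_2,\dots)=\sum x_{a_1}^{\nu_1}x_{a_2}^{\nu_2}\cdots,$$
where the sum runs over tuples of distinct indices. This is a positive multiple of $\mathsf m_\nu$. For $d\geq 1$, define a linear map $\operatorname{sym}_d$ on polynomials in the $w_l$ without constant term by
$$\operatorname{sym}_d(w_\nu)=\frac{\tilde{\mathsf m}_\nu}{(\ell(\nu)+d-2)!}.$$
It turns weight into degree.

**Lemma 3.4.** *For every such polynomial $F$,*
$$C^{d-1}F=\sum_{\mu\neq\emptyset}\big(\ell(\mu)+d-2\big)!\;\operatorname{sym}_d(F)(\mu)\;\mathcal R_\mu\,\tau^{|\mu|}.$$

*Proof.* Take $F=w_\nu$, so that
$$C^{d-1}F=(1-r)^{-(d-1+\ell(\nu))}\prod_aD^{\nu_a}r.$$
The coefficient of $\mathcal R_\mu$ is the mixed derivative at zero with respect to the variables $(\mu_a-1)R_{\mu_a}$. Each factor $D^{\nu_a}r$ must receive exactly one derivative, and these choices contribute $\tilde{\mathsf m}_\nu(\mu)$. The other $\ell(\mu)-\ell(\nu)$ derivatives fall on the power of $1-r$. They contribute $(\ell(\mu)+d-2)!/(\ell(\nu)+d-2)!$. ∎

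Put $\tilde f_{ij}=\operatorname{sym}_d(F_{ij})$. This symmetric function has degree at most $2d-1$. For $k\ge d+1$ we have proved
$$K_k^{(i,j)}=\sum_{|\mu|=k+1-d}\big(\ell(\mu)+d-2\big)!\;\tilde f_{ij}(\mu)\,\mathcal R_\mu .\tag{3.5}$$

## 4. Stanley trees and the factor $k$

### 4.1. Square-free coefficients of a polynomial in the free cumulants

For integers $x_1,\dots,x_m\ge2$ and $I\subseteq\{1,\dots,m\}$, write $x_I=\sum_{a\in I}x_a$.

**Lemma 4.1.** *Let $W$ be a polynomial in the free cumulants, evaluated on $\mathbf p\times\mathbf q$ with $\alpha=1$. Then*
$$\Big[\prod_{a=1}^mp_aq_a^{x_a-1}\Big]W=\sum_\Pi\ \prod_{I\in\Pi}(1-x_I)^{|I|-1}\cdot\Big(\prod_{I\in\Pi}\frac{\partial}{\partial R_{x_I}}\Big)W\,\Big|_{R=0},\tag{4.1}$$
*where $\Pi$ runs over the set partitions of $\{1,\dots,m\}$.*

*Proof.* We may assume that $W$ is a product of free cumulants. Each factor supplies the variables $p_a$ for $a$ in some non-empty set $I$, and these sets form a set partition. Since $q_a$ occurs only together with $p_a$, the same factor supplies all of $q_a^{x_a-1}$ for $a\in I$. By homogeneity this factor is $R_{x_I}$, and by (1.2) it contributes $(1-x_I)^{|I|-1}$. The derivative counts the ways to match the blocks with the factors. ∎

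The partition into singletons contributes to (4.1) the $m$-th derivative of $W$, with coefficient $1$. All other terms are integer multiples of derivatives of lower order. So the transition from derivatives to square-free coefficients is unitriangular over $\mathbb Z$.

### 4.2. A congruence

**Lemma 4.2.** *Let $(i,j)\ne(0,0)$, and let $k\ge d+2$ be a prime. Then all derivatives of $K_k^{(i,j)}$ at $R=0$ are divisible by $k$.*

*Proof.* By Knop and Sahi [KS97], $J_\lambda$ is a $\mathbb Z[\alpha]$-linear combination of the functions $\tilde{\mathsf m}_\nu$. These are integer polynomials in the power sums. Hence $\theta_\rho(\lambda)\in\mathbb Z[\alpha]$, and $\mathrm{Ch}_k(\lambda)\in k\,\mathbb Z[\alpha]$ for every $\lambda$.

Fix the number $m$ of rectangles. By Proposition 2.3, $\mathrm{Ch}_k(\mathbf p\times\mathbf q)$ is a polynomial in $\mathbf p,\mathbf q$ with coefficients in $\mathbb Z[\alpha]$. Every vector of residues modulo $k$ is attained by the coordinates of some diagram. So the reduction of this polynomial modulo $k$ vanishes on $\mathbb F_k^{2m}$. It therefore becomes zero when we apply the relations $p_a^k=p_a$ and $q_a^k=q_a$.

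Every monomial has degree at most $k+1$ and contains variables of both kinds. The relations thus affect only the monomials $p_a^kq_{a'}$ and $p_aq_{a'}^k$, which they turn into monomials of degree $2$. Consequently, all homogeneous parts of degrees $3,\dots,k$ vanish modulo $k$.

The number $k+1-d$ lies in this range. The part of that degree is
$$\sum_{2i'+j'=d}\alpha^{i'}(1-\alpha)^{j'}K_k^{(i',j')},$$
with the free cumulants evaluated at $(\mathbf p,\alpha\mathbf q)$. The polynomials $\alpha^{i'}(1-\alpha)^{j'}$ in this sum have distinct orders at $\alpha=0$, so they are linearly independent over $\mathbb F_k$. It follows that the left-hand side of (4.1) is divisible by $k$ for $W=K_k^{(i,j)}$ and all $x_1,\dots,x_m$. By unitriangularity, so are all derivatives of $W$ at zero. ∎

### 4.3. Divisibility of the symmetric function

Let $e_1=x_1+x_2+\cdots$.

**Proposition 4.3.** *The symmetric function $\tilde f_{ij}$ is divisible by $e_1+d-1$.*

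*Proof.* Fix $\ell\ge1$ and integers $x_2,\dots,x_\ell\ge2$. For a large prime $k$, put
$$x_1=k+1-d-x_2-\dots-x_\ell.$$
By (3.5), the derivative of $K_k^{(i,j)}$ at zero with respect to $R_{x_1},\dots,R_{x_\ell}$ is
$$(\ell+d-2)!\ \prod_a(x_a-1)\cdot\tilde f_{ij}(x_1,\dots,x_\ell).$$
For large $k$, the factorial, the numbers $x_a-1$ and the denominators of $\tilde f_{ij}$ are all prime to $k$. Lemma 4.2 then shows that the rational number
$$\tilde f_{ij}(1-d-x_2-\dots-x_\ell,\;x_2,\dots,x_\ell)$$
is congruent to $0$ modulo $k$. This number does not depend on $k$, so it is zero.

Hence $\tilde f_{ij}$ vanishes on the hyperplane $e_1=1-d$ in any number $\ell$ of variables. Take $\ell\ge 2d$ and write $\tilde f_{ij}$ as a polynomial in $e_1,\dots,e_\ell$. These take arbitrary values on $\mathbb C^\ell$, and the claim follows. ∎

We define $f_{ij}$ by
$$\tilde f_{ij}=(e_1+d-1)\,f_{ij}.\tag{4.2}$$

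## 5. The terms of top degree

In this section $d\ge2$. The superscript "top" denotes the part of $F_{ij}$ of weight $2d-1$, the part of $c_m$ of weight $m-1$, and the part of $f_{ij}$ of degree $2d-2$.

### 5.1. The homogeneous equation

Consider the induction in the proof of Proposition 3.3. A term of degree $N$ reaches the weight $N-1$ only if it uses $-s$ from $e^{-s}-1$, the top parts of the $c_m$, and the part of $L_{\rm loc}$ that raises the degree by exactly $1$. After the harmless substitution $y_m\mapsto-y_m$, that part is $-\Delta$, where
$$\Delta\varphi=\beta\,\frac{\partial\varphi}{\partial s}+\operatorname{tr}\frac{\varphi(s)-\varphi(\tilde s)}{s-\tilde s}+\alpha\sum_{m\ge1}m\,s^{m-1}\frac{\partial\varphi}{\partial y_m}.$$
So the sum $\Psi^{\rm top}$ of these terms satisfies
$$g(\Psi^{\rm top}-\Delta)\,1=-s,\qquad\text{where}\quad g(x)=\sum_{m\ge1}c_m^{\rm top}\frac{x^m}{m!}.$$

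By (3.3), $C^mc_m^{\rm top}=(-CD)^{m-1}C$. Hence $\xi=-g(Cz)$ solves the differential equation $d\xi/dz=-C(\tau e^\xi)$ with $\xi(0)=0$. Separating the variables gives
$$Cz=-\xi+\varrho(\xi),\qquad\varrho(\xi)=\sum_{l}w_l\frac{\xi^{l+1}}{(l+1)!}.$$

Define the operator $\sigma=-g(\Psi^{\rm top}-\Delta)$. Then $\sigma1=s$ and $\Psi^{\rm top}-\Delta=-\sigma+\varrho(\sigma)$. Applying the last identity to $1$ gives $\Psi^{\rm top}=-s+\varrho(\sigma)1$. Therefore
$$\sigma=s+\Delta+\varrho(\sigma)-\varrho(\sigma)1,\tag{5.1}$$
where the last term is a multiplication operator.

We now treat the $w_l$ as indeterminates and also allow a term $w_0\xi$ in $\varrho$. By induction on the number of factors $w_l$, equation (5.1) determines a unique operator $\sigma$ on $\mathbb Q[\alpha,\beta,s,y_0,y_1,\dots][[w_0,w_1,\dots]]$. For $l\ge0$, let
$$Y_l=\frac1{(l+2)!}\,[\alpha^i\beta^j]\ \sigma^{l+2}1\,\Big|_{s=y_0=y_1=\dots=0}.$$
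If $w_l$ is given degree $-l$, then $\sigma$ is homogeneous of degree $1$. So at $w_0=0$ the series $Y_l$ is a polynomial of weight $2d-2-l$, and
$$F_{ij}^{\rm top}=\sum_{l\ge0}w_{l+1}Y_l .\tag{5.2}$$

The effect of $w_0$ in (5.1) is to divide $\Delta$ and all other $w_l$ by $1-w_0$. Dividing $\Delta$ amounts to rescaling $\alpha,\beta,y_m$ as in the proof of Proposition 3.3. Writing $\partial_l=\partial/\partial w_l$, we obtain at $w_0=0$
$$\partial_0Y_m=d\,Y_m+\sum_{l\ge1}w_l\,\partial_lY_m .\tag{5.3}$$

### 5.2. Positivity and symmetry

**Lemma 5.1.** *Each $Y_l$ has non-negative coefficients.*

*Proof.* All inequalities are coefficientwise. Call an operator $A$ *good* if
$$A\varphi\ge0\quad\text{and}\quad A(\varphi\psi)\ge(A\varphi)\psi\qquad\text{for all }\varphi,\psi\ge0.$$
Good operators are closed under sums and composition, and multiplication by a non-negative series is good.

The first and third terms of $\Delta$ are derivations with non-negative coefficients, so they are good. The second term is good because
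$$\frac{(\varphi\psi)(s)-(\varphi\psi)(\tilde s)}{s-\tilde s}=\frac{\varphi(s)-\varphi(\tilde s)}{s-\tilde s}\,\psi(s)+\varphi(\tilde s)\,\frac{\psi(s)-\psi(\tilde s)}{s-\tilde s}.$$

If $A$ is good, then so is $A-A1$. Indeed, the case $\varphi=1$ gives $A\psi\ge(A1)\psi$, and subtracting a multiplication operator does not change $A(\varphi\psi)-(A\varphi)\psi$. Iterating (5.1), starting from $s+\Delta$, now shows that $\sigma$ is good. ∎

**Lemma 5.2.** *We have $\partial_mY_l=\partial_lY_m$ for all $l,m\ge0$.*

*Proof.* Fix $N\geq2$ and non-zero numbers $\varepsilon,\kappa$. Consider the Dunkl operators
$$T_a=\varepsilon\frac{\partial}{\partial s_a}+\kappa\sum_{b\ne a}\frac{1-(a\,b)}{s_a-s_b}$$
on polynomials in $s_1,\dots,s_N$. They commute [Dun89]. The specialization
$$s\mapsto s_1,\qquad y_m\mapsto\kappa\sum_as_a^m,\qquad\alpha\mapsto\varepsilon\kappa,\qquad\beta\mapsto\varepsilon-\kappa\tag{5.4}$$
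intertwines $\Delta$ with $T_1$.

We have $[T_a,s_b]=-\kappa\,(a\,b)$ for $a\ne b$, and $[T_a,s_a]=\varepsilon+\kappa\sum_{b\ne a}(a\,b)$. It follows that the operators $A_a=s_a+T_a$ commute. It also follows that for every polynomial $V$,
$$\Big[\sum_aV(A_a),\,s_1\Big]=\varepsilon\,V'(A_1),\tag{5.5}$$
since the terms containing a transposition cancel in pairs.

Let $v(x)\in\mathbb Q[x][[w_0,w_1,\dots]]$ be the compositional inverse of $\xi-\varrho(\xi)$. Put $V(x)=\int_0^x(v(x')-x')\,dx'$ and
$$G=\exp\Big(-\varepsilon^{-1}\sum_aV(A_a)\Big)1 .$$
This is an invertible power series in the $w_l$, symmetric in $s_1,\dots,s_N$. From (5.5) and $A_11=s_1$ we get $s_1G=v(A_1)G$.

The operators $\sigma_a=G^{-1}v(A_a)G$ therefore satisfy $\sigma_11=s_1$. Since $G$ is symmetric,
$$\sigma_1-\varrho(\sigma_1)=G^{-1}A_1G=s_1+T_1+(T_1G)/G .$$
Applying this to $1$ gives $(T_1G)/G=-\varrho(\sigma_1)1$. So $\sigma_1$ solves the specialization of (5.1), and (5.4) intertwines $\sigma$ with $\sigma_1$.

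Next, $\partial_lv=v'\,v^{l+1}/(l+1)!$, and hence $\partial_lV=v^{l+2}/(l+2)!$. Thus
$$-\varepsilon\kappa\,\partial_l\log G=\frac{\kappa}{(l+2)!}\sum_a\sigma_a^{l+2}1 .$$
The right-hand side is the specialization of
$$\hat Y_l=\frac{1}{(l+2)!}\operatorname{tr}\big[(\sigma^{l+2}1)(\tilde s)\big].$$
Hence $\partial_m\hat Y_l-\partial_l\hat Y_m$ vanishes under every specialization (5.4).

A polynomial in $\alpha,\beta,y_0,y_1,\dots$ with this property is zero. Indeed, any finite set of power sums is algebraically independent for large $N$, the value $y_0=\kappa N$ ranges over an infinite set, and the pairs $(\varepsilon\kappa,\varepsilon-\kappa)$ are Zariski dense. Finally, $Y_l$ is the coefficient of $\alpha^i\beta^jy_0$ in $\hat Y_l$. ∎

### 5.3. The top part of $f_{ij}$

**Proposition 5.3.** *The function $f_{ij}^{\rm top}$ has non-negative coefficients in the monomial basis, and the coefficient of $\mathsf m_{2d-2}$ is positive.*

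*Proof.* Set $w_0=0$. By Lemmas 5.1 and 5.2, there is a polynomial $S$ of weight $2d-2$, with non-negative coefficients, such that $\partial_lS=Y_l$ for all $l\ge1$. We claim that
$$Y_0=(d-1)S+\sum_{l\ge1}w_lY_l .$$
Neither side has a constant term. By Lemma 5.2 and (5.3), both sides have the same derivative $\partial_m$ for every $m\ge1$. This proves the claim.

Combining the claim with (3.2) and (5.2), we find
$$D(C^{d-1}S)=C^{d-1}\Big(w_1Y_0+\sum_{l\ge1}w_{l+1}Y_l\Big)=C^{d-1}F_{ij}^{\rm top}.$$
In Lemma 3.4 the operator $D$ acts as multiplication by $|\mu|=e_1(\mu)$. Hence $\operatorname{sym}_d(F_{ij}^{\rm top})=e_1\operatorname{sym}_d(S)$. Comparison with (4.2) gives $f_{ij}^{\rm top}=\operatorname{sym}_d(S)$, which has non-negative coefficients.

The coefficient of $w_{2d-2}$ in $S$ is the constant $Y_{2d-2}$. Up to the factor $(2d)!$, it is the coefficient of $\alpha^i\beta^j$ in $(s+\Delta)^{2d}1$. All contributions to it are non-negative. Moreover, $\Delta(s)$ contains the term $\beta$, and $\Delta^2(s^2)$ contains the term $\alpha$. So the word $(\Delta s)^j(\Delta^2s^2)^i$, which has length $2d$, contributes a positive amount. ∎

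## 6. Conclusion. Proof of Theorem 2.1

If $|\mu|=k+1-d$, then $e_1(\mu)+d-1=k$. Thus (3.5) and (4.2) give (1.1), and $f_{ij}$ has degree at most $2d-2$. For $d=1$, Example 3 gives $f_{01}=1/2$. For $d\ge2$, Proposition 5.3 shows that the degree is exactly $2d-2$ and that the top part has non-negative coefficients. This proves Theorem 2.1. ∎

We finish by returning to Stanley trees. The square-free coefficients of $K_k^{(0,0)}$ do not depend on the type. Theorem 2.1 and Lemma 4.1 show that in every other component they depend on it polynomially.

**Corollary 6.1.** *Let $(i,j)\ne(0,0)$, and let $x_1,\dots,x_m\ge2$ have sum $k+1-d$. With the conventions of Lemma 4.1,*
$$\Big[\prod_{a=1}^mp_aq_a^{x_a-1}\Big]K_k^{(i,j)}=k\sum_\Pi(-1)^{m-|\Pi|}\,(|\Pi|+d-2)!\;f_{ij}\big((x_I)_{I\in\Pi}\big)\prod_{I\in\Pi}(x_I-1)^{|I|}.$$

## References

[BD23] H. Ben Dali, M. Dołęga, *Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture*, arXiv:2305.07966.

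[CD22] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, b-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).

[DF16] M. Dołęga, V. Féray, *Gaussian fluctuations of Young diagrams and structure constants of Jack characters*, Duke Math. J. 165 (2016).

[DFŚ10] M. Dołęga, V. Féray, P. Śniady, *Explicit combinatorial interpretation of Kerov character polynomials as numbers of permutation factorizations*, Adv. Math. 225 (2010).

[DŚ12] M. Dołęga, P. Śniady, *Asymptotics of characters of symmetric groups: structure of Kerov character polynomials*, J. Combin. Theory Ser. A 119 (2012).

[Dun89] C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989).

[GR07] I. P. Goulden, A. Rattan, *An explicit form for Kerov's character polynomials*, Trans. Amer. Math. Soc. 359 (2007).

[KS97] F. Knop, S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997).

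[Las08] M. Lassalle, *Two positivity conjectures for Kerov polynomials*, Adv. in Appl. Math. 41 (2008).

[Las09] M. Lassalle, *Jack polynomials and free cumulants*, Adv. Math. 222 (2009).

[NS13] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013), 078.

[Rat08] A. Rattan, *Stanley's character polynomials and coloured factorisations in the symmetric group*, J. Combin. Theory Ser. A 115 (2008).

[TŚ22] K. Trokowska, P. Śniady, *Bijection between trees in Stanley character formula and factorizations of a cycle*, arXiv:2210.04478.
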